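\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\tb}{\bar\theta}

\begin{document}

\title{Strong CP at Two Loops and Beyond in Multi-Higgs Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multi-Higgs theories with softly broken CP and Abelian flavor symmetries can have $\tb=0$ at tree level. We compute the radiative corrections for any number $N$ of doublets, when the symmetry forbids phase-sensitive quartics and the Higgs mass matrix is real up to rephasing. Both conditions are radiatively stable, and both hold in the $\mathbb{Z}_3$ two-Higgs theories. For heavy additional doublets, we find the necessary and sufficient condition on the Yukawa texture for the one-loop correction to vanish. We then calculate the two-loop correction, previously only estimated, in every theory that meets this condition. For $N=2$ it has a closed form and does not decouple, contrary to an earlier all-orders argument. Finally, we construct a realistic three-Higgs theory in which the correction to $\tb$ carries the measured factor $Jy_c^2y_b^2\simeq6\times10^{-14}$ at every loop order. Its one-loop term vanishes, and its two-loop term is below $3\times10^{-18}/|U_3|^2$ for every heavy spectrum, where $U_3$ is the order unity overlap of the light Higgs with the doublet that gives the top quark its mass.
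\end{abstract}
\maketitle

The limit on the neutron electric dipole moment~\cite{Abel} requires
\begin{align}
\tb=\theta_{\rm QCD}+\arg\det(y^uy^d)
\end{align}
to be smaller than about $10^{-10}$, although the Yukawa matrices $y^{u,d}$ contain a large CKM phase. The Standard Model (SM) does not explain this, but it does preserve it: its own loop corrections are estimated at $10^{-16}$ or less~\cite{EG}. A theory that sets $\tb$ to zero by a symmetry must also control the loops of the new particles that it introduces.

Imposing CP removes $\theta_{\rm QCD}$, and CP must then be broken without giving the determinant a phase. Nelson and Barr did so with vector-like quarks~\cite{Nelson,Barr}, and the radiative stability of such schemes has been studied with flavor spurions~\cite{Vecchi}. An older route relies on additional Higgs doublets and a flavor symmetry~\cite{Georgi,MW,Glashow}; see also Refs.~\cite{CK,FMP}. Hall, Manzari and Noether developed it into a general framework with $N$ doublets~\cite{HMN}. In their $N=3$ example a one-loop correction appears, and is near $10^{-10}$ for small Higgs mixing angles. For $N=2$, with a heavy second doublet, they argued that there is no correction beyond that of the SM at any loop order.

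The one-loop cancellation for $N=2$ was first found in a $\mathbb{Z}_3$ model by Ferreira and Lavoura~\cite{FL}. The most complete study that we know of is by Bonnefoy, Hall, Manzari and Noether~\cite{BHMN}, who considered a light second doublet and estimated the two-loop term by setting the loop functions to unity. They found less than $10^{-12}$ in one model and up to $10^{-10}$ in another, with assumptions on couplings that data do not fix.

In this letter we extend the one-loop cancellation to any $N$ and calculate the two-loop term. The result shows that the all-orders cancellation proposed for $N=2$ does not occur. We prove in its place an all-orders factorization, and use it to build a theory in which $\tb$ is suppressed by measured quark masses and mixings.

\vspace{0.2cm}
{\bf Framework.---}
We follow the setup of Ref.~\cite{HMN}. The Yukawa interactions are $qY^u\bar u+qY^d\bar d+{\rm h.c.}$, with $Y^u=x^\alpha\phi_\alpha$ and $Y^d=\tilde x^\alpha\phi_\alpha^\dagger$. One combination $h$ of the doublets is light, $\phi_\alpha=U_\alpha h+\dots$, with all $U_\alpha\neq0$. The others have masses of order $M\gg v=174$~GeV. Leptons couple to a single doublet and play no role. We make three assumptions.

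(i) The dimension-four terms conserve CP and an Abelian symmetry $G_{\rm HF}$, and include all allowed quark Yukawa couplings. Up to real factors, $\det Y^u$ is a single monomial in the $\phi_\alpha$ and $\det Y^d$ is its conjugate. The Jarlskog invariant $J$~\cite{Jarlskog} is nonzero.

(ii) The $N(N-1)$ bilinears $\phi_\alpha^\dagger\phi_\beta$ with $\alpha\ne\beta$ have distinct charges. No allowed quartic then depends on the phases of the doublets.

(iii) The Higgs mass matrix ${\cal M}^2$, whose off-diagonal entries $\mu^2_{\alpha\beta}$ break CP and $G_{\rm HF}$, can be made real by rephasing the doublets.

Condition (iii) is automatic for $N=2$. For $N=3$ it holds whenever one of the three $\mu^2_{\alpha\beta}$ is absent. It is also stable to all orders. In a mass-independent scheme the beta function of $\mu^2_{\alpha\beta}$ is linear in ${\cal M}^2$, with real $G_{\rm HF}$-invariant coefficients, so by (ii) it is a real multiple of $\mu^2_{\alpha\beta}$ itself. The $\mathbb{Z}_3$ theories of Refs.~\cite{FL,HMN,BHMN} satisfy all three conditions.

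It is convenient to use the fields $\chi_\alpha=\phi_\alpha/U_\alpha$, whose kinetic terms and potential are real. Each entry of $Y^u$ ($Y^d$) is the corresponding entry of $y^u$ ($y^d$) times one $\chi_\alpha$ ($\chi_\alpha^\dagger$), and we call $\alpha$ the label of that entry. The propagator at Euclidean $p^2=s$,
\begin{align}
G_{\alpha\beta}(s)=\frac{[(s+{\cal M}^2)^{-1}]_{\alpha\beta}}{U_\alpha U_\beta^*}\,,
\end{align}
is real and symmetric. Every entry has the same massless pole $1/s$, and the off-diagonal entries fall at least as fast as $1/s^2$.

The allowed textures are derived in App.~\ref{app:textures}. Let $f$ be $u$ or $d$, let $f'$ be the other sector, and define $H^f=y^fy^{f\dagger}$. Place the three quark doublets at the corners $a,b,c$ of a triangle. An antiquark couples to at most two corners. If it belongs to sector $f$ and joins $(a,b)$, $(b,c)$ or $(c,a)$, its two labels are fixed by the side. We call them $(A,A')$, $(B,B')$ and $(C,C')$, respectively. In sector $f'$ each pair is reversed, so that $H^u_{ij}$ and $H^d_{ij}$ have the same phase up to a sign. Moreover,
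\begin{align}
\{A,B,C\}\cap\{A',B',C'\}=\emptyset\,.
\label{eq:disjoint}
\end{align}
The two sectors together cover all three sides, but neither does so alone.

Order the columns of $y^f$ so that its diagonal entries are nonzero, and let $m(i)$ be the label of $y^f_{ii}$. We say that the side $ab$ carries a \emph{block} if $y^f_{ab}$ and $y^f_{ba}$ are both nonzero, and a \emph{bridge} $a\to b$ if only $y^f_{ab}$ is nonzero. Two bridges $a\to b\to c$ in the same sector form a \emph{chain}. For a bridge $a\to b$ we define
\begin{align}
\Delta_\gamma(s)=G_{A\gamma}(s)-G_{m(a)\gamma}(s)\,,
\end{align}
which has no massless pole. A related graphical description of tree-level textures is used in Ref.~\cite{AFHM}.

\vspace{0.2cm}
{\bf Radiative Corrections.---}
Matching onto the SM at the scale $M$ gives
\begin{align}
\tb=\delta\theta_{\rm QCD}+\sum_f\im\Tr\log\big[\Gamma^f(y^f)^{-1}\big]\,.
\label{eq:match}
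\end{align}
Here $\Gamma^f$ is the zero-momentum Yukawa vertex of $h$, irreducible with respect to the light fields. We use dimensional regularization and drop the light masses, so that SM loops are scaleless. Wave function factors are Hermitian and positive, and do not contribute. The term $\delta\theta_{\rm QCD}$ is the direct threshold correction to $G\tilde G$, which in general must be kept~\cite{BHKO}. By $L$ loops we mean order $L$ in $({\rm coupling})^2/16\pi^2$.

To find the complex terms in Eq.~\eqref{eq:match} we extend the one-loop phase counting of Ref.~\cite{FL} to all orders. Combine the last vertex on the open quark line with $(y^f)^{-1}$ to form $K^f=Y^f(y^f)^{-1}$. As shown in App.~\ref{app:textures}, its only nonzero entries are
\begin{align}
\begin{split}
K_{ii}&=\chi_{m(i)}\,,\\
K_{ab}&=(\chi_A-\chi_{m(a)})\,y_{ab}/y_{bb}\quad(a\to b)\,,\\
K_{ac}&=-K_{ab}\,y_{bc}/y_{cc}\quad(a\to b\to c)\,,
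\end{split}
\label{eq:K}
\end{align}
with $\chi\to\chi^\dagger$ for $f=d$. Quark lines alternate between doublets and antiquarks. All other quark Yukawa vertices therefore pair into bilinears $y^f_\alpha y^{f\dagger}_\beta$, where $y^f_\alpha$ is the part of $y^f$ with label $\alpha$. At $L$ loops there are at most $L$ bilinears. Every term in $\tb$ is then a coefficient times the imaginary part of a product of traces of bilinears and $K$'s. The coefficient is real, because the theory would conserve CP if the $y^f$ were real. No $K$ appears in $\delta\theta_{\rm QCD}$.

A diagonal entry of a bilinear is real. An off-diagonal entry is $H^f_{ij}$ or zero, and we regard it as a step from $i$ to $j$. Likewise $K_{ab}$ is one step and $K_{ac}$ is two. Each trace is thus a sum over closed walks on the triangle. Opposite steps along a side have opposite phases, up to a sign, which gives a selection rule: \emph{at any loop order, a term contributes to $\tb$ only if one of its walks encircles the triangle.} This takes at least three steps.

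At one loop there is one bilinear and at most one $K$, so a chain is needed. The only diagram that can use it is scalar exchange across the vertex~\cite{HMN},
\begin{align}
\Gamma^{f(1)}(y^f)^{-1}\supset\frac{1}{16\pi^2}\int_0^\infty\! ds\,\big\langle Y^{f'}y^{f'\dagger}K^f\big\rangle\,,
\label{eq:oneloop}
\end{align}
where the brackets contract the two scalars with $G(s)$. It gives
\begin{align}
\tb^{(1)}=\frac{-1}{16\pi^2}\sum_{\rm chains}\im\bigg[\frac{y^f_{ab}y^f_{bc}}{y^f_{bb}y^f_{cc}}H^{f'}_{ca}\bigg]\int_0^\infty\! ds\,\Delta_{C'}\,.
\label{eq:chain}
\end{align}
If there is a chain, this is nonzero for generic parameters (App.~\ref{app:nonzero}). Hence, \emph{for any $N$, the one-loop correction vanishes for all parameter values if and only if neither Yukawa matrix contains a chain.} No degeneracy or small mixing of the doublets is required. Corrections of order $v^2/M^2$ are treated in App.~\ref{app:finite}.

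Now consider a theory without chains at two loops. A walk around the triangle must use one bridge from $K$ and one step from each of two bilinears. Gauge couplings, quartics, closed quark loops and $\delta\theta_{\rm QCD}$ therefore all drop out. What remains is five diagrams and the square of Eq.~\eqref{eq:oneloop}. They are evaluated in App.~\ref{app:twoloop}, with the result
\begin{align}
\tb^{(2)}=\sum_{\rm bridges}\im\bigg[\frac{y^f_{ab}}{y^f_{bb}}\,H^{f'}_{bc}\,\frac{F\,H^f_{ca}+F'H^{f'}_{ca}}{(16\pi^2)^2}\bigg]\,,
\label{eq:main}
\end{align}
where the sum runs over both sectors and
\begin{align}
F&=\int ds\,dt\;\Delta_{B'}\big(G_{BC'}R-G_{CC'}W\big)\,,
\label{eq:F}\\
F'&=\int ds\,dt\;\Big[\Delta_{C'}\big(G_{CB'}X-G_{m(c)B'}\big)\nonumber\\
&\hspace{1.8cm}-\Delta_{B'}\big(2G_{BC'}+G_{CC'}\big)W\Big]\,.
\label{eq:Fp}
\end{align}
Each $\Delta$ is evaluated at $s$ and each $G$ at $t$, both running from $0$ to $\infty$. The kernels are
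\begin{align}
R=\min(1,t/s)\,,\quad W=R-\tfrac12R^2\,,\quad X=\frac{s}{t}\,W\,.
\end{align}
These integrals converge, and Eq.~\eqref{eq:main} is the complete two-loop correction for $M\gg v$.

Every theory has a bridge, because some sector covers two sides and cannot hold two blocks. We show in App.~\ref{app:nonzero} that Eq.~\eqref{eq:main} is then nonzero for generic parameters. \emph{No choice of charges in this class makes $\tb$ vanish identically through two loops.}

\vspace{0.2cm}
{\bf Models.---}
We first take $N=2$, and label the doublets so that $\det Y^u\propto\phi_1^2\phi_2$. Each sector has one block and one bridge, with $A=B=C=m(c)=2$ and $A'=B'=C'=m(a)=1$. For heavy mass $M$,
\begin{align}
G_{12}=\frac{M^2}{t(t+M^2)}\,,\qquad \Delta_1=\frac{-1}{|U_1|^2(s+M^2)}\,.
\label{eq:G2}
\end{align}
The integrals are elementary, and in every such theory
\begin{align}
F=-\frac{\kappa_-}{|U_1|^2}\,,\quad F'=\frac{4\kappa_+}{|U_1|^2}\,,\quad \kappa_\pm=\frac{\pi^2\pm3}{6}\,.
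\label{eq:N2}
\end{align}
These numbers are independent of $M$, so the correction does not decouple. The argument of Ref.~\cite{HMN} removes the constant parts of the two-loop diagrams using the unitarity of the Higgs mixing matrix. This requires a constant to be the same whether a light or a heavy scalar propagates, which is true at one loop but not at two.

As an example, take the $\mathbb{Z}_3$ benchmark of Ref.~\cite{HMN}. It has bridges $3\to1$ in $y^u$ and $1\to3$ in $y^d$, and $H^u_{12}=H^d_{23}=0$. Equation~\eqref{eq:main} becomes
\begin{align}
\tb^{(2)}=\frac{\kappa_-}{(16\pi^2)^2|U_1|^2}\im\bigg[\Big(\frac{y^{d*}_{13}}{y^{d*}_{33}}-\frac{y^u_{31}}{y^u_{11}}\Big)H^d_{12}H^u_{23}\bigg].
\end{align}
In the hierarchical fit of Ref.~\cite{HMN}, $|y^d_{13}/y^d_{33}|\simeq|V_{ub}|$, $|H^d_{12}|\simeq|V_{us}|y_s^2$ and $|H^u_{23}|\simeq|V_{cb}|y_t^2$, so that\footnote{We use rounded couplings at 1~TeV~\cite{AM}: $y_u=6.3\times10^{-6}$, $y_s=2.7\times10^{-4}$, $y_c=3.1\times10^{-3}$, $y_b=0.014$, $y_t=0.87$, with $|V_{ub}|=3.7\times10^{-3}$ and $J=3.2\times10^{-5}$.}
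\begin{align}
|\tb^{(2)}|\simeq\frac{8\times10^{-17}}{|U_1|^2}\,\bigg|1\pm\frac{|y^u_{31}|}{y_u|V_{ub}|}\bigg|\,.
\end{align}
Data do not fix $y^u_{31}$. The value $10^{-2}$ is compatible with the quark masses and gives $|\tb^{(2)}|\simeq3\times10^{-11}/|U_1|^2$, close to the experimental limit.

The $N=3$ model in the main text of Ref.~\cite{HMN} satisfies (i) and (ii). Its bridges are $3\to1$, $3\to2$ in $y^u$ and $2\to1$, $2\to3$ in $y^d$, so it has no chain. Its one-loop correction therefore vanishes when $\mu^2_{12}\mu^2_{23}\mu^2_{31}$ is real, in particular when $\mu^2_{23}=0$.

Equation~\eqref{eq:K} shows how to do better. Inverse Yukawa couplings enter only through bridges, so the most favorable texture has a single bridge that ends on the top quark. This is achieved by $G_{\rm HF}={\rm U(1)}$ with the charges in Tab.~\ref{tab:charges}, which give
\begin{table}[tb]
\centering
\begin{tabular}{ccc|ccc|ccc|ccc}
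$\phi_1$&$\phi_2$&$\phi_3$&$q_1$&$q_2$&$q_3$&$\bar u_1$&$\bar u_2$&$\bar u_3$&$\bar d_1$&$\bar d_2$&$\bar d_3$\\ \hline
$2$&$0$&$-1$&$-2$&$0$&$-1$&$0$&$0$&$2$&$4$&$0$&$0$
\end{tabular}
\caption{Charges of the three-Higgs theory with one bridge.}
\label{tab:charges}
\end{table}
\begin{align}
\begin{split}
Y^u&=\begin{pmatrix}x_{11}\phi_1&x_{12}\phi_1&x_{13}\phi_2\\ x_{21}\phi_2&x_{22}\phi_2&0\\0&0&x_{33}\phi_3\end{pmatrix},\\
Y^d&=\begin{pmatrix}\tilde x_{11}\phi_1^\dagger&0&0\\0&\tilde x_{22}\phi_2^\dagger&\tilde x_{23}\phi_2^\dagger\\0&\tilde x_{32}\phi_3^\dagger&\tilde x_{33}\phi_3^\dagger\end{pmatrix}.
\end{split}
\label{eq:model}
\end{align}
The determinants are proportional to $\phi_1\phi_2\phi_3$ and its conjugate, and the Higgs bilinears have charges $\pm1,\pm2,\pm3$. We break the symmetries with $\mu^2_{13}$ and $\mu^2_{23}$ only, so that (iii) holds.

This theory reproduces the quark masses and CKM matrix exactly. Once $q_1$ is identified with the down quark doublet and $q_3$ is taken to be mostly the top doublet, the data determine $H^u$ and $H^d$ up to rephasing (App.~\ref{app:model}). In particular, $T=H^u_{13}H^d_{32}H^u_{21}$ obeys
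\begin{align}
\frac{|\im T|}{H^u_{33}}\simeq Jy_c^2y_b^2\simeq6\times10^{-14}\,.
\label{eq:T}
\end{align}

Each side of the triangle belongs to just one sector. A term whose walks encircle it $k$ times is therefore a real factor times $T^k$ or its conjugate. Since $\im T^k$ is $\im T$ times a polynomial in $T$ and $T^*$,
\begin{align}
\tb=\frac{\im T}{H^u_{33}}\sum_{L\ge2}\frac{c_L}{(16\pi^2)^L}\,.
\label{eq:allorders}
\end{align}
Each $c_L$ is a polynomial in the entries of $y^{u,d}$, their conjugates and $1/H^u_{33}\simeq1/y_t^2$, with coefficients set by the gauge, scalar and lepton sectors. \emph{The factor $Jy_c^2y_b^2$ is thus present at every order, and no inverse light-quark Yukawa coupling can offset it.}

The first coefficient is $c_2=F$. We prove in App.~\ref{app:model} that $|F|\le\kappa_-/|U_3|^2$ for all values of the soft masses, so that
\begin{align}
|\tb^{(2)}|\le\frac{\kappa_-\,|\im T|}{(16\pi^2)^2|U_3|^2H^u_{33}}\simeq\frac{2.8\times10^{-18}}{|U_3|^2}\,.
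\label{eq:bound}
\end{align}
Perturbativity keeps $|U_3|\simeq y_t/|x_{33}|$ of order unity. The bound lies some seven orders of magnitude below the experimental limit, and involves no undetermined Yukawa coupling.

\vspace{0.2cm}
{\bf Conclusion.---}
In multi-Higgs theories satisfying (i)--(iii), a contribution to $\tb$ must connect all three quark doublets in a closed loop. This rule decides which theories are protected at one loop, for any number of doublets, and reduces the two-loop calculation to Eq.~\eqref{eq:main}. Two-Higgs theories receive a finite correction however heavy the second doublet is. They remain viable solutions, and $\tb$ can now be computed in each of them. The three-Higgs theory of Eq.~\eqref{eq:model} has a two-loop correction below the SM estimate of Ref.~\cite{EG}, and keeps its flavor suppression at all orders.

We have not computed the $c_L$ for $L\ge3$. They may grow if $U_1$ or $U_2$ is very small, since $\chi_\alpha$ exchange carries a factor $1/|U_\alpha|^2$. Theories with phase-sensitive quartics, such as those of Refs.~\cite{Georgi,Glashow,FMP}, lie outside our analysis. We have also treated the breaking as soft. A completion at a scale $\Lambda$ must supply condition (iii) when $N\geq3$, and adds corrections of order $M^2/\Lambda^2$~\cite{HMN} that are not covered by Eq.~\eqref{eq:allorders}.

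\onecolumngrid
\appendix

\section{Yukawa Textures}\label{app:textures}

Let $Q$ denote the $G_{\rm HF}$ charge. If some $\bar u$ couples to $q_i$ through $\phi_\alpha$ and to $q_j$ through $\phi_\beta$, then
\begin{align}
Q(q_j)-Q(q_i)=Q(\phi_\alpha)-Q(\phi_\beta)\,.
\end{align}
The same equation holds if some $\bar d$ couples to $q_i$ through $\phi_\beta^\dagger$ and to $q_j$ through $\phi_\alpha^\dagger$. By (ii), it determines the vector $w_{ij}=e_\alpha-e_\beta$, where the $e_\alpha$ are the unit vectors of $\mathbb{Z}^N$. Thus $H^u_{ij}$ and $H^d_{ij}$ are both real multiples of $U_\alpha U_\beta^*$.

If some side is not covered, or if $n=w_{ab}+w_{bc}+w_{ca}$ vanishes, a rephasing of the $q_i$ makes $H^u$ and $H^d$ real, and $J=0$. So all sides are covered, and
\begin{align}
n=e_A+e_B+e_C-e_{A'}-e_{B'}-e_{C'}
\end{align}
(with up-sector labels) is nonzero and has zero total charge. By (ii), no such vector is a sum of one or two vectors of the form $e_\alpha-e_\beta$. No cancellation can therefore occur in $n$, which proves Eq.~\eqref{eq:disjoint}.

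An antiquark coupled to all three $q_i$ would give $n=0$, so each column has at most one off-diagonal entry. If one sector covered all three sides, its determinant would contain the two different monomials $\phi_A\phi_B\phi_C$ and $\phi_{A'}\phi_{B'}\phi_{C'}$, contrary to (i).

Because all allowed couplings are present, the label of a diagonal entry fixes the rest of its column. We use three consequences for a bridge $a\to b$. First, $m(a)\ne A$, since otherwise $y_{ba}\neq0$. Second, $m(a)=C'$ exactly when $y_{ca}\neq0$. This is impossible in a chain $a\to b\to c$, so Eq.~\eqref{eq:chain} converges. In a sector without chains it means that $ca$ carries a block, so that $m(c)=C$. Third, without chains $y_{bc}=0$, because column $b$ has no room for a block on $bc$. Hence $m(c)\ne B'$.

The two columns of a block have equal charges. All entries in row $a$ other than bridges therefore have the label $m(a)$, and
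\begin{align}
Y_{aj}=\chi_{m(a)}\,y_{aj}+\sum_{a\to b}(\chi_A-\chi_{m(a)})\,y_{ab}\,\delta_{bj}\,.
\end{align}
For a bridge $a\to b$, row $b$ of $y^{-1}$ is $\delta_{bj}/y_{bb}$. If the bridge continues as a chain, it is instead $(\delta_{bj}-\delta_{cj}\,y_{bc}/y_{cc})/y_{bb}$. Multiplying by $y^{-1}$ gives Eq.~\eqref{eq:K}.

For $N=2$, Eq.~\eqref{eq:disjoint} requires $n=\pm3(e_2-e_1)$, so the charge difference of the two doublets has order three. Every antiquark then couples to two corners, and each sector consists of a block on $ca$ and a bridge $a\to b$. Its determinant has the labels $C,C',A'$, which fixes the assignments used in Eq.~\eqref{eq:G2}. If the corners are $(a,b,c)$ in the up sector, they must have the opposite orientation in the down sector, and the side $bc$ must be covered. This leaves two cases. For $(b,a,c)$ the two bridges share a side, as in the models of Refs.~\cite{FL,BHMN} and the benchmark of Ref.~\cite{HMN}. For $(c,b,a)$ the two blocks share a side, and only then does $F'$ contribute.

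\section{Two-Loop Diagrams}\label{app:twoloop}

We take $f=u$. The case $f=d$ follows by exchanging $u\leftrightarrow d$ and replacing each doublet by its SU(2) conjugate, which leaves the symmetric matrix $G$ unchanged. Collect the Yukawa interactions in the matrix
\begin{align}
{\cal Y}=\begin{pmatrix}Y^u(\chi^0)&Y^d(\chi^{+*})\\-Y^u(\chi^+)&Y^d(\chi^{0*})\end{pmatrix},
\end{align}
with rows $(u,d)$ and columns $(\bar u,\bar d)$. The Euclidean quark propagator is $-i\slashed{p}/p^2$. An open line with $2L+1$ Yukawa vertices therefore contributes to $v\Gamma$ the irreducible part of
\begin{align}
(-1)^L\int\big\langle{\cal Y}\,{\cal Y}^\dagger{\cal Y}\cdots{\cal Y}\big\rangle\prod_{j=1}^{2L}\frac{\slashed{p}_j}{p_j^2}\,,
\end{align}
with one neutral field replaced by $v$. After angular averaging each loop has the measure $s\,ds/16\pi^2$. For $L=1$ this is Eq.~\eqref{eq:oneloop}, which agrees with Ref.~\cite{HMN}.

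We work with bare couplings. They satisfy (i)--(iii), so the tree and one-loop terms vanish identically in $d$ dimensions and no counterterm contributes. Loop mixing of $h$ with the heavy doublets adds no step to the open line, and its closed quark loops are too short to encircle the triangle. We are left with
\begin{align}
\im\Tr\Big[\Gamma^{(2)}y^{-1}-\tfrac12\big(\Gamma^{(1)}y^{-1}\big)^2\Big]\,.
\label{eq:second}
\end{align}

In the first term, number the vertices $1,\dots,5$ starting from the external $q_b$. Vertices 1 and 2 give $H^d_{bc}$, vertices 3 and 4 give $H^u_{ca}$ or $H^d_{ca}$, and vertex 5 gives $K_{ab}$. With subscripts denoting vertices, the scalar fields in the $u\bar u$ entry and the labels of the first four vertices are
\begin{align}
H^u_{ca}:&\quad\chi_1^{+*}\,(\chi_2^+\chi_3^0-\chi_2^0\chi_3^+)\,(\chi_4^{0*}\chi_5^0+\chi_4^{+*}\chi_5^+)\,,&&(B',B,C,C')\,,\\
H^d_{ca}:&\quad\chi_1^{+*}\,(\chi_2^+\chi_3^{+*}+\chi_2^0\chi_3^{0*})\,(\chi_4^+\chi_5^0-\chi_4^0\chi_5^+)\,,&&(B',B,C',C)\,.
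\end{align}
The field at vertex 5 is $\chi_A-\chi_{m(a)}$. It has no vacuum value and must be contracted. The contractions $(45)(12)$ and $(45)(13)$ in the first line and $(35)(12)$ in the second are reducible. The others are listed in Tab.~\ref{tab:diagrams}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c}
side $ca$&contraction&isospin factor&propagators&quark momenta&kernel\\ \hline
$H^u$&$(15)(24)$&$+1$&$\Delta_{B'}G_{BC'}$&$p,\ p+k,\ p+k,\ p$&$R$\\
$H^u$&$(15)(34)$&$-1$&$\Delta_{B'}G_{CC'}$&$p,\ p,\ p+k,\ p$&$W$\\
$H^d$&$(15)(23)$&$-2$&$\Delta_{B'}G_{BC'}$&$p,\ p+k,\ p,\ p$&$W$\\
$H^d$&$(15)(34)$&$-1$&$\Delta_{B'}G_{CC'}$&$p,\ p,\ p+k,\ p$&$W$\\
$H^d$&$(35)(14)$&$+1$&$\Delta_{C'}G_{CB'}$&$k,\ k,\ p+k,\ p$&$X$
\end{tabular}
\caption{The two-loop diagrams that encircle the triangle. The scalar attached to vertex 5 has momentum $p$, with $p^2=s$. The other has momentum $k$, with $k^2=t$.}
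\label{tab:diagrams}
\end{table}

The kernel is $st$ times the angular average of the quark propagators. In four dimensions the average of $1/(p+k)^2$ is $1/\max(s,t)$. Using $2p\cdot(p+k)=(p+k)^2+s-t$, and an overline for the average,
\begin{align}
t\,\overline{\frac{1}{(p+k)^2}}=R\,,\qquad
\overline{\frac{p\cdot(p+k)}{(p+k)^2}}=\frac12\Big[1+\frac{s-t}{\max(s,t)}\Big]=X\,,\qquad \frac ts\,X=W\,.
\end{align}

The second term of Eq.~\eqref{eq:second} has the form $\Tr(H^dK^uH^dK^u)$. Without chains, all bridges of a sector start at the same corner, so a walk with two off-diagonal $K$'s retraces its steps. The only complex term is $H^d_{bc}K_{cc}H^d_{ca}K_{ab}$, which occurs twice. It adds $-\int ds\,dt\,\Delta_{C'}(s)G_{m(c)B'}(t)$ to $F'$. Together with Tab.~\ref{tab:diagrams}, this gives Eqs.~\eqref{eq:F} and \eqref{eq:Fp}.

Setting $d=4$ is justified because the sum converges. In the infrared, $\Delta$ is regular and $R,W=O(t/s)$ at small $t$. The massless pole cancels in $G_{CB'}X-G_{m(c)B'}$, since $X=1-t/2s$ for $t<s$. In the ultraviolet, every $G(t)$ is off-diagonal, by Eq.~\eqref{eq:disjoint} and $m(c)\ne B'$. The $t$ integrals with kernels $R$, $W$ and $X-1$ then fall at least as fast as $(\log s)/s$. The remaining piece is $\Delta_{C'}(G_{CB'}-G_{m(c)B'})$. If $m(a)\neq C'$ it converges, because $\Delta_{C'}=O(1/s^2)$. If $m(a)=C'$ it vanishes, because $m(c)=C$.

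The signs and isospin factors can be checked against the SM. Put massless propagators in Tab.~\ref{tab:diagrams} and let $\ell=\log(\Lambda^2/\mu^2)/16\pi^2$. The coefficient of $\ell^2/2$ is $1-\frac12$ for $H^dH^uy^u$ and $-\frac32+1$ for $(H^d)^2y^u$. These must also follow from $d\Gamma^u/d\ell=\Gamma^dZ_d^{-1}\Gamma^{d\dagger}Z_q^{-1}\Gamma^u$, with the one-loop values $\Gamma^f=(1+\ell H^{f'})y^f$, $Z_q=1+\ell(H^u+H^d)/2$ and $Z_d=1+\ell\,y^{d\dagger}y^d$. The term of order $\ell$ on the right is $[H^uH^d+\frac12H^dH^u-\frac12(H^d)^2]y^u$, in agreement.

For $N=2$, set $M=1$ in Eq.~\eqref{eq:G2} and define $I[k]=\int ds\,dt\;k/[(1+s)\,t(1+t)]$. The integrals over $t$, with weight $1/[t(1+t)]$, are
\begin{align}
R\to j_1+j_2\,,\qquad R^2\to j_3+j_2\,,\qquad 1-X\to\tfrac12j_1+j_2-\tfrac12j_4\,,
\end{align}
where $j_1=\log(1+s)/s$, $j_2=\log(1+1/s)$, $j_3=(1-j_1)/s$ and $j_4=1-sj_2$. Integrated with $ds/(1+s)$, $j_1$ and $j_2$ each give $\pi^2/6$, while $j_3$ and $j_4$ each give $\pi^2/6-1$. Hence
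\begin{align}
I[R]=\frac{\pi^2}{3}\,,\qquad I[R-W]=\tfrac12I[R^2]=\kappa_-\,,\qquad I[W]=I[1-X]=\kappa_+\,.
\label{eq:I}
\end{align}
Then $|U_1|^2F=-I[R-W]$ and $|U_1|^2F'=3I[W]+I[1-X]$, which is Eq.~\eqref{eq:N2}.

\section{Absence of Further Cancellations}\label{app:nonzero}

The term of Eq.~\eqref{eq:chain} or \eqref{eq:main} belonging to a given chain or bridge has a pole in $y^f_{bb}$ that no other term has. Also, $F$ and $F'$ multiply independent couplings. It is therefore enough to show that each integral is nonzero for some mass matrix satisfying (iii). By analyticity it is then nonzero generically.

Start from degenerate heavy doublets, ${\cal M}^2_{\alpha\beta}=M^2(\delta_{\alpha\beta}-U_\alpha U_\beta^*)$, for which
\begin{align}
G_{\alpha\beta}=\frac{M^2}{s(s+M^2)}+\frac{\delta_{\alpha\beta}}{|U_\alpha|^2(s+M^2)}\,,\qquad
F=-\frac{\kappa_-\,\delta_{m(a)B'}}{|U_{m(a)}|^2}\,,\qquad
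F'=\frac{\kappa_+(3\delta_{m(a)B'}+\delta_{m(a)C'})}{|U_{m(a)}|^2}\,.
\end{align}
An integral vanishes at this point only if $m(a)\neq\gamma$ for each $\Delta_\gamma$ that it contains, as is always the case in Eq.~\eqref{eq:chain}. In that case add $U_\alpha E_{\alpha\beta}U_\beta^*$ to ${\cal M}^2_{\alpha\beta}$, with $E$ real and symmetric. Take its only off-diagonal entries to be $E_{A\gamma}=E_{\gamma A}=-\epsilon$ for those $\gamma$, and fix its diagonal by $\sum_\beta E_{\alpha\beta}|U_\beta|^2=0$, so that $h$ is unchanged. To first order $\delta G=-E/(s+M^2)^2$. Since $A$ differs from both $m(a)$ and $\gamma$, we get $\Delta_\gamma=\epsilon/(s+M^2)^2$. The kernels $R-W$ and $X-1-3W$ each have a fixed sign, so the integral is nonzero at order $\epsilon$.

\section{The N=3 Theory}\label{app:model}

Start from the measured $H^u$ and $H^d$. Take $q_1$ to be the eigenvector of $H^d$ with eigenvalue $y_d^2$. Choose $q_2$ and $q_3$ to diagonalize the restriction of $H^u$ to the orthogonal plane, with $H^u_{33}>H^u_{22}$. Then $H^d_{12}=H^d_{13}=H^u_{23}=0$, as Eq.~\eqref{eq:model} requires, and the basis is fixed up to phases. Since $|V_{td}|\ll1$, we have $H^u_{33}\simeq y_t^2\gg H^u_{22}$.

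Choose the $U_\alpha$ so that $\arg(U_2^3U_1^*U_3^{*2})=\arg T$. Rephase the $q_i$ so that $H^u_{13}$, $H^d_{32}$ and $H^u_{21}$ have the phases of $U_2U_3^*$, $U_2U_3^*$ and $U_2U_1^*$. The entries $H^u_{13}$, $H^u_{33}$ and $H^d_{11}$ then fix real values of $x_{13}$, $x_{33}$ and $\tilde x_{11}$. After subtracting the contributions of these couplings, what remains of each $H^f$ is a positive $2\times2$ matrix. It is real once the factors of $U_\alpha$ are divided out, and its real square root gives the remaining couplings. Finally, let $M_i^2$ be the diagonal entries of ${\cal M}^2$. The chosen $U$ is its null vector if $\mu^2_{i3}=-M_i^2U_i/U_3$ for $i=1,2$, with $M_{1,2}^2>0$ arbitrary and $M_3^2$ fixed by the usual tuning of the weak scale.

To obtain $\im T$, evaluate $\im[H^uH^d(H^u)^2]_{11}$ in two bases. In the basis above it is $(H^u_{22}-H^u_{33})\im T$. In the down quark mass basis it is, up to a sign, $J(y_b^2-y_s^2)$ times the product of the three differences of eigenvalues of $H^u$. Therefore
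\begin{align}
|\im T|=|J|\,\frac{(y_t^2-y_c^2)(y_t^2-y_u^2)(y_c^2-y_u^2)(y_b^2-y_s^2)}{H^u_{33}-H^u_{22}}\,,
\end{align}
which gives Eq.~\eqref{eq:T}.

The only bridge has $(a,b,c)=(1,3,2)$, with $A=B=C=2$, $A'=B'=3$ and $C'=m(a)=1$. Since $H^d_{21}=0$, $F'$ does not enter. Let $m_-\le m_+$ be the heavy masses. With $\mu_{12}^2=0$ the cofactor in $G_{12}$ is independent of $s$, and the unit residue at $s=0$ gives
\begin{align}
G_{12}=\frac{g(s)}{s}\,,\qquad g(s)=\frac{m_-^2m_+^2}{(s+m_-^2)(s+m_+^2)}\,.
\end{align}
The first two rows of $(s+{\cal M}^2)(s+{\cal M}^2)^{-1}=1$ give $G_{3\gamma}=(1+s/M_i^2)G_{i\gamma}$ for $i=1,2$ and $\gamma\ne i$. Hence $\Delta_3=G_{23}-G_{13}=(M_1^{-2}-M_2^{-2})\,g(s)$. The limit $sG_{33}\to1/|U_3|^2$ at large $s$ gives $|U_3|^2=M_1^2M_2^2/(m_-^2m_+^2)$. Equation~\eqref{eq:F} becomes
\begin{align}
F=\frac{M_2^2-M_1^2}{|U_3|^2\,m_-^2m_+^2}\int ds\,\frac{dt}{t}\,g(s)\,g(t)\,\frac{R^2}{2}\,.
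\end{align}
Since $0<g(s)\le m_-^2/(s+m_-^2)$, Eq.~\eqref{eq:I} bounds the integral by $\kappa_-m_-^2$. The largest eigenvalue of ${\cal M}^2$ is at least as large as any diagonal entry, so
\begin{align}
|F|\le\frac{\kappa_-}{|U_3|^2}\,\frac{|M_2^2-M_1^2|}{m_+^2}\le\frac{\kappa_-}{|U_3|^2}\,.
\end{align}

\section{One Loop at Finite $v/M$}\label{app:finite}

As in Refs.~\cite{FL,BHMN}, consider $\tb^{(1)}=\sum_f\im\Tr(\delta m_f\,m_f^{-1})$ in the broken phase, at zero external momentum. We take a theory without chains and set $U_\alpha=\langle\phi_\alpha^0\rangle/v$. We assume that the vacuum is real in the basis where ${\cal M}^2$ is real. For a neutral vacuum this is automatic when $N=2$ and in the theory of Eq.~\eqref{eq:model}, since each relative phase appears in just one term of the potential.

Neutral exchange and tadpoles involve one sector at a time and cannot encircle the triangle. The exchange of a $W$ preserves chirality. Charged scalar exchange gives Eq.~\eqref{eq:oneloop} with $y^{f'\dagger}\to y^{f'\dagger}\,s/(s+v^2H^{f'})$, where $G$ is now the charged propagator. The gauge-dependent Goldstone pole is the same in all entries of $G$ and cancels in $\Delta$.

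The mass insertions add steps in sector $f'$ only. A walk through the bridge $a\to b$ can therefore encircle the triangle only if $f'$ covers both $bc$ and $ca$. In that case $H^{f'}_{ba}=0$ and, as there is no chain, all of row $b$ of $Y^{f'}$ has the label $B'$. Using $[(s+v^2H)^{-1}]_{ba}=v^4H_{bc}H_{ca}/\det(s+v^2H)$, we find
\begin{align}
\tb^{(1)}=-\frac{v^2}{16\pi^2}\sum_{\rm bridges}\im\bigg[\frac{y^f_{ab}}{y^f_{bb}}H^{f'}_{bc}H^{f'}_{ca}\bigg]\int_0^\infty ds\,\frac{s^2\,\Delta_{B'}(s)}{\det(s+v^2H^{f'})}\,.
\end{align}
This vanishes for every $v/M$ in the theory of Eq.~\eqref{eq:model}. It also vanishes in the $N=2$ theories whose bridges share a side, in agreement with the explicit models of Refs.~\cite{FL,BHMN}.

When instead the blocks share a side, as for the texture pair $\{12,14\}$ of Ref.~\cite{HMN}, the flavor factor is nonzero and the integrand has a fixed sign. A one-loop term of order $v^2/M^2$, up to a logarithm, then survives. The statement of Ref.~\cite{BHMN} that the one-loop correction vanishes at any heavy mass should therefore be restricted to the first of the two cases.

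\begin{thebibliography}{99}
\bibitem{Abel} C.~Abel \emph{et al.}, Phys. Rev. Lett. \textbf{124}, 081803 (2020), arXiv:2001.11966.
\bibitem{EG} J.~R.~Ellis and M.~K.~Gaillard, Nucl. Phys. B \textbf{150}, 141 (1979).
\bibitem{Nelson} A.~E.~Nelson, Phys. Lett. B \textbf{136}, 387 (1984).
\bibitem{Barr} S.~M.~Barr, Phys. Rev. Lett. \textbf{53}, 329 (1984).
\bibitem{Vecchi} L.~Vecchi, JHEP \textbf{04}, 149 (2017), arXiv:1412.3805.
\bibitem{Georgi} H.~Georgi, Hadronic J. \textbf{1}, 155 (1978).
\bibitem{MW} R.~N.~Mohapatra and D.~Wyler, Phys. Lett. B \textbf{89}, 181 (1980).
\bibitem{Glashow} S.~L.~Glashow, arXiv:hep-ph/0110178.
\bibitem{CK} D.~Chang and W.-Y.~Keung, arXiv:hep-ph/0312139.
\bibitem{FMP} R.~Ferro-Hern\'andez, S.~Morisi and E.~Peinado, arXiv:2407.18161.
\bibitem{HMN} L.~Hall, C.~A.~Manzari and B.~Noether, \emph{Strong CP and Flavor in Multi-Higgs Theories}, arXiv:2407.14585.
\bibitem{FL} P.~M.~Ferreira and L.~Lavoura, Eur. Phys. J. C \textbf{79}, 552 (2019), arXiv:1904.08438.
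\bibitem{BHMN} Q.~Bonnefoy, L.~Hall, C.~A.~Manzari and B.~Noether, \emph{Two Higgs Doublet Solutions to the Strong CP Problem}, arXiv:2506.13853.
\bibitem{Jarlskog} C.~Jarlskog, Phys. Rev. Lett. \textbf{55}, 1039 (1985).
\bibitem{AFHM} N.~Arkani-Hamed, C.~Figueiredo, L.~J.~Hall and C.~A.~Manzari, \emph{The Very Nearly Right Theory of Flavor}, arXiv:2607.27315.
\bibitem{BHKO} T.~Banno, J.~Hisano, T.~Kitahara and N.~Osamura, arXiv:2311.07817.
\bibitem{AM} S.~Antusch and V.~Maurer, JHEP \textbf{11}, 115 (2013), arXiv:1306.6879.
\end{thebibliography}

\end{document}
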